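\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{float}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\ed}{\mathtt{ed}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZC}{\mathcal{Z}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\Search}{\textnormal{\textsc{Search}}}
\newcommand{\Row}{\textnormal{\textsc{Row}}}
\newcommand{\Combine}{\textnormal{\textsc{Combine}}}

\title{Edit Distance in Near-Linear Time:\\ a Short Proof of the Constant Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andoni and Nosatzki proved that, for every $\eps>0$, the edit distance
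of two length-$n$ strings can be approximated in $O(n^{1+\eps})$ time
within a factor that depends only on $\eps$. We give a short,
self-contained proof of their theorem. The algorithm consists of two
mutually recursive procedures and a dynamic program. Its analysis uses
elementary properties of edit distance, one averaging argument, and a
union bound.

We return to the sparse/dense scheme of earlier algorithms, whose
near-linear time versions lose an additive term. We avoid this loss by
recursing on text searching: one call estimates the distance from a
pattern to all substrings of the same length in a slightly longer text.
Start positions are then never rounded, and small distances need no
separate treatment.
\end{abstract}

\section{Introduction}

The edit distance $\ed(x,y)$ is the least number of character
insertions, deletions and substitutions that turn the string $x$ into
the string $y$. Dynamic programming computes it in quadratic time
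\cite{WF74}, and no strongly subquadratic exact algorithm exists unless
the Strong Exponential Time Hypothesis fails \cite{BI15}.

Approximation allows much faster algorithms. A factor of
$2^{\tilde O(\sqrt{\log n})}$ is possible in $n^{1+o(1)}$ time
\cite{AO12}, and a factor of $(\log n)^{O(1/\eps)}$ in $n^{1+\eps}$ time
\cite{AKO10}. The first constant factor in strongly subquadratic time is
due to \cite{CDG18}. Kouck\'y and Saks \cite{KS20} and Brakensiek and
Rubinstein \cite{BR20} lowered the time to $n^{1+\eps}$, at the price of
an additive error $n^{1-\zeta}$ for some $\zeta=\zeta(\eps)>0$. Andoni
and Nosatzki \cite{AN20} removed the additive error.

We know of two proofs of this last result, and both are long. The
original one builds a distance oracle for all substrings from a metric
embedding. At its core is a matching algorithm with fractional
colorings, several potential functions, and a distortion-resilient
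substitute for the $\ell_1$ distance. A recent preprint of OpenAI
\cite{Ope26} obtains much more, namely a $(1+\eps)$-approximation in
expected time $n^{1+o(1)}$. It refines a precision-sampling estimate in
many passes, using a multiscale variance bound for alignments,
entropy-regularized online prediction, and Frank--Wolfe optimization.

\paragraph{Our main result} is an elementary proof of the theorem of
\cite{AN20} that needs none of these tools.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there are a constant $f(1/\eps)$ and a randomized
algorithm with the following guarantee. Given $x,y\in\Sigma^n$, for any
$n\ge1$ and any alphabet $\Sigma$, it runs in $O(n^{1+\eps})$ time and
outputs a number $U\ge\ed(x,y)$. With probability at least $1-1/n$, we
have $U\le f(1/\eps)\cdot\ed(x,y)$.
\end{theorem}

The constant in the running time depends only on $\eps$. We make no
attempt to optimize $f$, and the proof gives
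$f(1/\eps)=2^{2^{O(1/\eps^2)}}$. This is larger than the factor reported
informally in \cite{AN20}, which is doubly exponential in $1/\eps$.
Section~\ref{sec:setup} fixes notation and Section~\ref{sec:overview}
explains the ideas. The top-level algorithm and its guarantees are in
Section~\ref{sec:top}, and the remaining sections prove them.

\subsection{Related work}

Our algorithm is closest to those of \cite{KS20,BR20}. From them we take
the hierarchy of interval lengths, in which a sampled block proposes
candidate matches for the enclosing interval and a recursive call
verifies them. The use of the triangle inequality goes back to
\cite{BEG18}, and the sparse/dense dichotomy to \cite{CDG18}.

Routing each block through its nearest random center comes from the
subquadratic algorithms of Andoni \cite{And18,And20}; see Gorbachev
\cite{Gor26} for a recent account and a $3$-approximation. The latter
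also compares the sum of the blocks' radii with the cost of the
alignment, and we claim no novelty for sampling blocks by radius. That
few points are closer than the nearest random center is the argument
behind the bunches of Thorup and Zwick \cite{TZ05}. Constant-factor text
searching in subquadratic time appears in \cite{And18,CDK19}, and
\cite{AN20} already work with intervals at all start positions.

What we add is the use of text searching as the recursive problem,
together with a choice of centers that bounds the number of
\emph{regions} to be searched. Other recent work includes the
approximation schemes of Mao and Rubinstein \cite{MR26}, which run in
time $n^2/2^{\log^{\Omega(1)}n}$. No result of the papers above is used
as a black box.

\section{Preliminaries: Setup and Notations}\label{sec:setup}

We work on a RAM with $O(\log n)$-bit words that can draw a uniform
integer from a given range. Characters are only copied and tested for
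equality. Logarithms are binary.

\subsection{Intervals and their distances}

Let $S$ be a string of length $N$. We index it from $0$ and extend it
periodically, so that $S_p=S_{p\bmod N}$ for every \emph{position}
$p\in\Z$. We write $S[p:p']=S_p\cdots S_{p'-1}$. The \emph{interval}
$(i,w)$ is the string $S[i:i+w]$, and
\[
\ed_w(i,j)=\ed\bigl(S[i:i+w],\,S[j:j+w]\bigr).
\]
The string $S$ will always be clear from the context.

\begin{fact}\label{fct:basic}
Edit distance has the following properties.
\begin{enumerate}
\item\label{it:metric} It is a metric, and
$\ed(A,B)\ge\bigl||A|-|B|\bigr|$.
\item\label{it:concat} $\ed(AA',BB')\le\ed(A,B)+\ed(A',B')$. Conversely,
if $A=A_0\cdots A_{m-1}$, then any $B$ can be written as
$B_0\cdots B_{m-1}$ with $\sum_a\ed(A_a,B_a)=\ed(A,B)$.
\item\label{it:ends} $\ed(S[p:p'],S[s:s'])\le|p-s|+|p'-s'|$ for
$p\le p'$ and $s\le s'$.
\item\label{it:trim} Deleting the last character of both strings, or the
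first character of both, does not increase their distance.
\end{enumerate}
\end{fact}

The first three items are immediate from the description of edit
distance by alignments. The fourth is also classical \cite{Ukk85}. For
characters $\alpha,\beta$, the usual recurrence bounds
$\ed(A\alpha,B\beta)$ from below by the minimum of $\ed(A,B)$,
$\ed(A\alpha,B)+1$ and $\ed(A,B\beta)+1$. Each of these is at least
$\ed(A,B)$ by the triangle inequality. For first characters, reverse the
strings. We will use two consequences:
\begin{align}
\ed_w(i,j)&\le\ed_w(i,j')+2|j-j'|,\label{eq:shift}\\
\ed_v(i+t,j+t)&\le\ed_w(i,j)\qquad\text{for }0\le t\le w-v.
\label{eq:restrict}
\end{align}

\subsection{Alignments and rows}

The next lemma cuts an optimal alignment into blocks. It is proved in
Section~\ref{sec:align}.

\begin{lemma}[Block alignment]\label{lem:blocks}
Let $w=mu$, let $i,j$ be positions, and put $i_a=i+au$ and
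$k=\ed_w(i,j)$. There are positions $j=p_0\le p_1\le\dots\le p_m=j+w$
such that
\[
\sum_{a=0}^{m-1}|p_{a+1}-p_a-u|\le k,\qquad
\sum_{a=0}^{m-1}\ed_u(i_a,p_a)\le2k,\qquad
\sum_{a=1}^{m-2}\ed_{3u}(i_a-u,p_a-u)\le6k.
\]
\end{lemma}

For each $S,i,j,w,u$ we fix one such sequence and call it \emph{the
alignment for $j$}. It is used only in the analysis. All our procedures
return objects of the following kind.

\begin{definition}[Row]
A \emph{row} for the interval $(i,w)$ is an $N$-periodic function
$R:\Z\to\Z$, stored as an array of $N$ entries, such that
$R(j)\ge\ed_w(i,j)$ for all $j$. It is \emph{$C$-approximate} if also
$R(j)\le C\cdot\ed_w(i,j)$ for all $j$.
\end{definition}

\section{Technical Overview}\label{sec:overview}

\subsection{Prior work and main obstacles}

Cut an interval of length $w$ into blocks of length $u$. Given rows for
the blocks, dynamic programming yields a row for the interval. There are
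too many blocks to compute all their rows, so the scheme of \cite{CDG18}
distinguishes two kinds. A \emph{dense} block is close to many
intervals. It is therefore close to one of a few \emph{centers}, and can
borrow that center's row by the triangle inequality. A \emph{sparse}
block is close to few intervals. Its matches leave few candidate
locations for the enclosing interval, and these are verified directly.

The near-linear time versions of this scheme \cite{KS20,BR20} incur an
additive error for two reasons, both identified in \cite{AN20}. First,
candidates are verified one at a time, so their start positions must be
rounded to a coarse grid. Second, the matches of a small fraction of the
blocks may be missed. Either loss can be far larger than $\ed(x,y)$.

\subsection{Our high-level approach}

\paragraph{Few rows, computed in full.}
Let $H=n^{\Theta(\eps)}$. In each string we compute only about $H$ rows.
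We can therefore afford an entry for every start position.

\paragraph{Counting cells.}
Even a sparse block may match at too many positions to verify one by
one. But our recursion returns a row, so a single call on a string of
length $O(w)$ verifies $2w$ consecutive positions. Cut $S$ into
\emph{cells} of length $u$. What matters now is how many cells contain
the start of a match.

To control this number, we sample about $H$ cells. A match may begin at
any offset in its cell, and we cannot afford a center for each offset.
Instead, the center of a sampled cell starts at its left end and has
length $2u$, so it contains every length-$u$ interval that starts in the
cell. We then rank cells by how well they match the \emph{extended
block}, which is the block together with its two neighbors. A good match
of the extended block covers the whole center of its cell, whatever the
offset. Each block lies in at most three extended blocks, so this costs
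only a constant factor.

\paragraph{Weighting by radius.}
The \emph{radius} $r_a$ of block $a$ is its estimated distance to the
nearest center. Borrowing that center's row overpays by $O(r_a)$. Now
fix a target interval at distance $k$. If $\sum_ar_a=O(k)$, the borrowed
rows are good enough. Otherwise, most of $\sum_ar_a$ comes from blocks
whose true match is much closer than their nearest center. Such a match
must lie in the best $1/H$ fraction of the cells, since a center was
sampled among those. So a block drawn with probability proportional to
$r_a$ is likely to lead us to the target. In neither case is any block
given up.

\paragraph{Running time.}
Each of about $H$ rows searches around a $1/H$ fraction of the $N/u$
cells, and each search involves a string of length $O(w)$. With
$w/u\approx b$, the recursive calls have total length about $bN$. We
only do this for $w=O(N/H)$, so the recursion has depth
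$\log_Hn=O(1/\eps)$. Taking $b=n^{\Theta(\eps^2)}$ gives total time
$n^{1+O(\eps)}$.

\section{Top Level Algorithm}\label{sec:top}

\paragraph{Choice of parameters.}
We may assume $\eps\le1$. Let $q=\lceil3/\eps\rceil$ and
$b=\max\{4,\lceil n^{1/q^2}\rceil\}$. Append the same characters to $x$
and $y$ until both have length $b^{q^2}$. This multiplies $n$ by at most
$4^{q^2}$, and preserves $\ed(x,y)$ by items~\ref{it:concat}
and~\ref{it:trim} of Fact~\ref{fct:basic}. From now on,
\[
n=b^{q^2},\qquad H=b^q=n^{1/q},\qquad\lambda=\lceil4\log n\rceil .
\]
These parameters stay fixed throughout the recursion. A length has
\emph{level} $\ell$ if it is $b^\ell$, $2b^\ell$ or $3b^\ell$. Since
$b\ge4$, the level is unique.

\paragraph{Top-level algorithm.}
The procedure \Search\ receives a string of length $4W$ and returns a
row for its prefix of length $W$. It first samples centers and computes
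their rows, from short to long. It then cuts the prefix into at most
$3H$ pieces, computes a row for each piece, and combines these rows.

\begin{algorithm}[H]
\caption{$\Search(S)$}\label{alg:search}
\textbf{Input:} a string $S$ of length $N=4W$, where $W$ has level
$L\ge1$.\\
\textbf{Output:} a row for $(0,W)$.
\begin{algorithmic}[1]
\For{$\ell=0,1,\dots,L-q-1$}
  \State Let $G_\ell=\{0,b^\ell,2b^\ell,\dots,N-b^\ell\}$ be the
  \emph{grid} of level $\ell$.
  \State $\ZC_\ell\gets$ the set of $\lambda H$ independent uniform
  samples from $G_\ell$. \Comment{centers}
  \State $R_{\ell,z}\gets\Row(z,2b^\ell)$ for each $z\in\ZC_\ell$.
\EndFor
\State $u\gets b^{\max\{L-q,\,0\}}$.
\State \Return
$\Combine\bigl(\Row(0,u),\Row(u,u),\dots,\Row(W-u,u)\bigr)$.
\end{algorithmic}
\end{algorithm}

The procedure $\Row(i,w)$, given in Section~\ref{sec:row}, returns a row
for $(i,w)$. It uses the string, centers and center rows of the
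innermost call of \Search\ in which it runs. The \emph{level of a call}
is the level of $W$ for \Search, and the level of $w$ for \Row.

\subsection{Main guarantees}

\begin{theorem}[\Search; see Sections~\ref{sec:row},
\ref{sec:correct}, \ref{sec:time}]\label{thm:search}
For any string $S$ of length $4n$, the call $\Search(S)$ satisfies the
following.
\begin{enumerate}
\item\label{it:sound} It always returns a row for $(0,n)$.
\item\label{it:approx} With probability $1-O_\eps(n^{-2})$, this row is
$6^{3^{q^2}}$-approximate.
\item\label{it:time} It always runs in time
$n^{1+2/q}(\log n)^{O(q^3)}$.
\end{enumerate}
\end{theorem}

Both procedures rely on the following dynamic program.

\begin{lemma}[\Combine; see Section~\ref{sec:align}]\label{lem:combine}
Let $w=mu$, and let $V_a$ be a row for $(i+au,u)$ for each $0\le a<m$.
In $O(mN)$ time, $\Combine(V_0,\dots,V_{m-1})$ computes a row $R$ for
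$(i,w)$ with entries at most $w$. For every $j$, if $p_0,\dots,p_m$ is
the alignment for $j$, then
\[
R(j)\le2\,\ed_w(i,j)+\sum_{a=0}^{m-1}V_a(p_a).
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

Run \Search\ on $S=xyyy$ and output the entry at position $n$. Since
$\ed_n(0,n)=\ed(x,y)$, items~\ref{it:sound} and~\ref{it:approx} of
Theorem~\ref{thm:search} give the two bounds on the output, with
$f(1/\eps)=6^{3^{q^2}}$. The failure probability is at most $1/n$ once
$n$ exceeds a constant depending on $\eps$. For smaller $n$ we compute
the distance exactly. Since $2/q<\eps$, item~\ref{it:time} bounds the
time by $O_\eps(n^{1+\eps})$. \qed

\section{Row Algorithm}\label{sec:row}

The procedure \Row\ cuts its interval into $m$ blocks of length $u$,
starting at positions $i_0,\dots,i_{m-1}$. Blocks $1,\dots,m-2$ are
\emph{inner}. The extended block $(i_a-u,3u)$ of an inner block lies
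inside the interval. The first and last blocks lack this property, so we
simply compute their rows recursively.

\begin{algorithm}[H]
\caption{$\Row(i,w)$}\label{alg:row}
\textbf{Input:} a position $i$, and a length $w$ of level $\ell$.\\
\textbf{Output:} a row for $(i,w)$.
\begin{algorithmic}[1]
\If{$\ell=0$} \Return the exact values $\ed_w(i,j)$, for $0\le j<N$.
\Comment{here $w\le3$}
\EndIf
\State $u\gets b^{\ell-1}$; \ $m\gets w/u$; \ $K\gets N/(uH)$; \
$i_a\gets i+au$ for $0\le a<m$.
\Statex \emph{Routing through centers:}
\State $V_0\gets\Row(i_0,u)$ and $V_{m-1}\gets\Row(i_{m-1},u)$.
\For{each inner block $a$}
  \State $r_a\gets\min\{R_{\ell-1,z}(i_a-t): z\in\ZC_{\ell-1},\
  0\le t<u\}$, attained at $(z_a,t_a)$.\label{ln:radius}
  \State $V_a(p)\gets r_a+R_{\ell-1,z_a}(p-t_a)$ for all $p$.
\EndFor
\State $R\gets\Combine(V_0,\dots,V_{m-1})$.\label{ln:combine}
\Statex \emph{Verifying candidates:}
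\State $r\gets\sum_{a=1}^{m-2}r_a$. \ If $r=0$, \Return $R$.
\State Draw $\lambda$ inner blocks independently, choosing $a$ with
probability $r_a/r$.\label{ln:draw}
\For{each drawn block $a$}
  \State $E\gets\Row(i_a-u,3u)$.
  \State $\sigma(z)\gets\min_{0\le t<u}E(z+t-u)$ for each
  $z\in G_{\ell-1}$.
  \For{each of the $K$ points $z\in G_{\ell-1}$ with smallest
  $\sigma(z)$, ties broken arbitrarily}\label{ln:select}
    \State $R'\gets\Search\bigl(S[i:i+w]\;S[z-w:z+2w]\bigr)$.
    \label{ln:search}
    \State $R(j)\gets\min\{R(j),\,R'(j-z+2w)\}$ for
    $z-w\le j\le z+w$.\label{ln:update}
  \EndFor
\EndFor
\State \Return $R$.
\end{algorithmic}
\end{algorithm}

Within a call of \Search\ of level $L$, every call of \Row\ has level
$\ell\le\max\{L-q,0\}<L$. It uses only centers of lower levels, whose
rows are already available. If $\ell\ge1$, it calls \Row\ at level
$\ell-1$ and \Search\ at level $\ell$, so the recursion terminates.
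Moreover, $\ell\le L-q$ in that case. Hence $wH\le N$, and
$K=|G_{\ell-1}|/H$ is a positive integer.

\section{Correctness Analysis}\label{sec:correct}

This section proves items~\ref{it:sound} and~\ref{it:approx} of
Theorem~\ref{thm:search}. When discussing a call of \Row\ of level
$\ell\ge1$, we use the notation of Algorithm~\ref{alg:row} and abbreviate
$R_{\ell-1,z}$ to $R_z$. For an inner block $a$ and a position $p$,
define
\[
c_a(p)=\ed_{3u}(i_a-u,\,p-u).
\]
Two applications of \eqref{eq:restrict}, with offsets $t$ and $u-t$,
give
\begin{equation}\label{eq:nest}
\ed_u(i_a,p)\;\le\;\ed_{2u}(i_a-t,\,p-t)\;\le\;c_a(p)
\qquad\text{for }0\le t<u.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:search}, item~\ref{it:sound}]
We show that every call returns a row for its interval, by induction on
the order in which calls return. For \Search\ this follows from
Lemma~\ref{lem:combine}, and for \Row\ at level $0$ it is clear. At a
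higher level, \eqref{eq:nest} and the triangle inequality give, for each
inner block $a$,
\[
\ed_u(i_a,p)\le\ed_{2u}(z_a,i_a-t_a)+\ed_{2u}(z_a,p-t_a)\le V_a(p).
\]
So all the $V_a$ are rows, and Line~\ref{ln:combine} produces a row. In
the string passed to \Search\ in Line~\ref{ln:search}, the length-$w$
intervals at positions $0$ and $j-z+2w$ are $S[i:i+w]$ and $S[j:j+w]$,
whenever $|j-z|\le w$. Hence Line~\ref{ln:update} preserves
$R(j)\ge\ed_w(i,j)$.
\end{proof}

\subsection{Routing and candidates: two key lemmas}

We need one property of the centers. For a position $s$ and a point
$z\in G_\ell$, let
\[
\delta_\ell(s,z)=\min_{0\le t<b^\ell}\ed_{2b^\ell}(s-t,\,z).
\]
Let $\NC_\ell(s)$ be the set of the $|G_\ell|/H$ points $z\in G_\ell$
with smallest $\delta_\ell(s,z)$, with ties broken by position. We call
$\ZC_\ell$ \emph{good} if it intersects $\NC_\ell(s)$ for every $s$.

Both lemmas concern an inner block $a$ in a call of \Row\ of level
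$\ell\ge1$. They assume that all calls of \Row\ of level $\ell-1$ return
$C$-approximate rows. The first bounds the cost of borrowing a row.

\begin{lemma}[Routing]\label{lem:route}
For every position $p$, we have $V_a(p)\le(C+1)\,r_a+C\,c_a(p)$.
\end{lemma}

The second says that any match much better than the radius becomes a
candidate.

\begin{lemma}[Candidates]\label{lem:cand}
Suppose that $\ZC_{\ell-1}$ is good, that block $a$ is drawn in
Line~\ref{ln:draw}, and that $r_a>C^2c_a(p)$. Then the grid point
$u\lfloor p/u\rfloor\bmod N$ is selected for $a$ in
Line~\ref{ln:select}.
\end{lemma}

\subsection{Proof of the approximation guarantee from the key lemmas}

Define $C_0=1$ and $C_\ell=34\,C_{\ell-1}^3$, so that
$C_\ell=34^{(3^\ell-1)/2}\le6^{3^\ell}$. Consider a call of \Row\ of
level $\ell\ge1$ and a position $0\le j<N$, and let $p_0,\dots,p_m$ be
the alignment for $j$. We say that an inner block $a$ is \emph{sparse
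for $j$} if
\[
r_a>C_{\ell-1}^2\,c_a(p_a).
\]

\begin{proof}[Proof of Theorem~\ref{thm:search}, item~\ref{it:approx}]
We first exclude two kinds of failure.
\begin{enumerate}
\item[(F1)] In some call of \Search, for some $\ell$ and $0\le s<N$, the
set $\ZC_\ell$ misses $\NC_\ell(s)$.
\item[(F2)] In some call of \Row, for some $0\le j<N$, the blocks sparse
for $j$ have total radius greater than $r/2$, but none of them is drawn
in Line~\ref{ln:draw}.
\end{enumerate}
The set $\NC_\ell(s)$ is determined before $\ZC_\ell$ is sampled. The
radii and the sparse blocks are determined before Line~\ref{ln:draw}.
So, conditioned on the preceding execution, a single failure of the
first kind has probability $(1-1/H)^{\lambda H}\le2^{-\lambda}$, and one
of the second kind has probability at most $2^{-\lambda}$. There are at
most two potential failures per array entry returned by \Row. By
item~\ref{it:time}, whose proof does not use this section, there are
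thus $O_\eps(n^2)$ of them in any execution. As
$2^{-\lambda}\le n^{-4}$, no failure occurs with probability
$1-O_\eps(n^{-2})$.

Assume that none occurs. We prove by induction on $\ell$ that every call
of level $\ell$, of either procedure, returns a $C_\ell$-approximate
row. The case $\ell=q^2$ is the claim. At level $0$ there are only calls
of \Row, and they are exact. Let $\ell\ge1$ and $C=C_{\ell-1}$.

\medskip\noindent\textbf{Calls of \Search.}
The rows passed to \Combine\ come from calls of level less than $\ell$,
so they are $C$-approximate. By Lemmas~\ref{lem:combine}
and~\ref{lem:blocks}, the result is $(2+2C)$-approximate, and
$2+2C\le C_\ell$.

\medskip\noindent\textbf{Calls of \Row.}
Fix $j$, let $k=\ed_w(i,j)$, and let $p_0,\dots,p_m$ be the alignment
for $j$. Sums below range over inner blocks. By Lemma~\ref{lem:blocks},
$\sum_ac_a(p_a)\le6k$.

Suppose first that the blocks sparse for $j$ have total radius at most
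$r/2$. (This includes the case $r=0$.) The other inner blocks then
account for at least half of $r$, so
\[
r\le2\sum_aC^2c_a(p_a)\le12\,C^2k.
\]
Also, $V_0(p_0)+V_{m-1}(p_{m-1})\le2Ck$ by Lemma~\ref{lem:blocks}.
Lemmas~\ref{lem:combine} and~\ref{lem:route} show that, already after
Line~\ref{ln:combine},
\[
R(j)\le2k+2Ck+(C+1)\,r+6Ck\le34\,C^3k=C_\ell\,k.
\]

Otherwise, since (F2) does not occur, some block $a$ that is sparse for
$j$ is drawn. Since (F1) does not occur, Lemma~\ref{lem:cand} shows that
$z=u\lfloor p_a/u\rfloor$ is selected, modulo $N$. From
$j\le p_a\le j+w$ and $z\le p_a<z+u$ we get $|j-z|\le w$. Shifting $j$
and $z$ by the same multiple of $N$ changes nothing, so
Line~\ref{ln:update} updates $R(j)$ using a call of \Search\ of level
$\ell$. We have just shown that this call is $C_\ell$-approximate. Hence
$R(j)\le C_\ell\,k$ in this case too.
\end{proof}

\subsection{Proof of the key lemmas}

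\begin{proof}[Proof of Lemma~\ref{lem:route}]
Write $z=z_a$ and $t=t_a$. We have
$\ed_{2u}(z,i_a-t)\le R_z(i_a-t)=r_a$. By the triangle inequality
and~\eqref{eq:nest},
\[
R_z(p-t)\le C\,\ed_{2u}(z,p-t)
\le C\bigl(\ed_{2u}(z,i_a-t)+\ed_{2u}(i_a-t,p-t)\bigr)
\le C\bigl(r_a+c_a(p)\bigr).
\]
Adding $r_a$ gives the bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cand}]
Write $\delta(z)=\delta_{\ell-1}(i_a,z)$. For every grid point $z$ and
every $0\le t<u$, inequality \eqref{eq:nest} gives
\[
E(z+t-u)\ge c_a(z+t)\ge\ed_{2u}(i_a-t,z).
\]
Minimizing over $t$ shows that $\sigma(z)\ge\delta(z)$.

Let $z_0=u\lfloor p/u\rfloor\bmod N$. Taking $t=p\bmod u$, we get
$\sigma(z_0)\le E(p-u)\le C\,c_a(p)$. Suppose that $z_0$ is not
selected. Then each of the $K$ selected points $z$ satisfies
\[
\delta(z)\le\sigma(z)\le\sigma(z_0)\le C\,c_a(p).
\]
The set $\NC_{\ell-1}(i_a)$ consists of the $K$ points with smallest
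$\delta$, so its points satisfy $\delta(z)\le C\,c_a(p)$ as well. One of
them, say $z^*$, is a center, because $\ZC_{\ell-1}$ is good. Its row is
$C$-approximate, so
\[
r_a\le\min_{0\le t<u}R_{z^*}(i_a-t)\le C\,\delta(z^*)\le C^2c_a(p).
\]
This contradicts the hypothesis.
\end{proof}

\section{Runtime Complexity}\label{sec:time}

We prove item~\ref{it:time} of Theorem~\ref{thm:search}. All bounds in
this section hold for every outcome of the random choices.

\begin{lemma}\label{lem:time}
Consider a call of \Search\ of level $L\le q^2$ on a string of length
$N$. Excluding nested calls of \Search, it takes time
$HbN\lambda^{O(q^2)}$. The calls of \Search\ nested directly in it have
level at most $L-q$, and their inputs have total length at most
$bN\lambda^{O(q^2)}$.
\end{lemma}

\begin{proof}
Algorithm~\ref{alg:search} calls \Row\ at most $q^2\lambda H+3H$ times.
Each call of \Row\ makes at most $\lambda+2$ direct calls of \Row, all
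one level lower. There are at most $q^2$ levels, so this string receives
$H\lambda^{O(q^2)}$ calls of \Row\ in total.

A call of level $0$ takes $O(N)$ time. Consider a call of level
$\ell\ge1$, and recall that $\ell\le L-q$, $m\le3b$ and $wH\le N$. The
strings it passes to \Search\ have total length at most
\[
\lambda\cdot K\cdot4w=4\lambda mN/H\le12\lambda bN/H.
\]
Multiplying by the number of calls of \Row\ proves the second claim.

The same quantity bounds, up to a constant, the time to build these
strings and perform Line~\ref{ln:update}. Line~\ref{ln:radius} inspects
at most $m\cdot\lambda H\cdot u=\lambda Hw\le\lambda N$ entries over all
blocks. Forming and combining the rows $V_a$ takes $O(bN)$ time. For
each of the $\lambda$ drawn blocks, computing and sorting the values
$\sigma(z)$ takes $O(\lambda N)$ time. Thus each call of \Row\ does
$O(\lambda^2bN)$ work of its own. Finally, the last line of \Search\
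spends $O(HN)$ time in \Combine. Summing gives the first claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:search}, item~\ref{it:time}]
The outermost call of \Search\ has level $q^2$, and every call has level
at least $1$. By Lemma~\ref{lem:time}, the nesting depth $d$ of a call
is therefore at most $q-1$, and the inputs at depth $d$ have total
length at most $4n\bigl(b\lambda^{O(q^2)}\bigr)^d$. The total time is at
most
\[
\sum_{d=0}^{q-1}Hb\lambda^{O(q^2)}\cdot4n\bigl(b\lambda^{O(q^2)}\bigr)^d
\le nHb^q\lambda^{O(q^3)}=n^{1+2/q}(\log n)^{O(q^3)}.\qedhere
\]
\end{proof}

\section{Block Alignments: Proof of Lemmas~\ref{lem:blocks}
and~\ref{lem:combine}}\label{sec:align}

Both arguments are standard. We include them for completeness.

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
By item~\ref{it:concat} of Fact~\ref{fct:basic}, there are
$j=p_0\le\dots\le p_m=j+w$ such that the numbers
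$k_a=\ed(S[i_a:i_{a+1}],S[p_a:p_{a+1}])$ sum to $k$. Comparing lengths
gives $|p_{a+1}-p_a-u|\le k_a$, which proves the first bound. By
item~\ref{it:ends} and the triangle inequality, $\ed_u(i_a,p_a)\le2k_a$,
which proves the second.

For $1\le a\le m-2$, the string $S[i_a-u:i_a+2u]$ is within distance
$k_{a-1}+k_a+k_{a+1}$ of $S[p_{a-1}:p_{a+2}]$. The endpoints of the
latter differ from $p_a-u$ and $p_a+2u$ by at most $k_{a-1}$ and
$k_a+k_{a+1}$, respectively. Hence
$\ed_{3u}(i_a-u,p_a-u)\le2(k_{a-1}+k_a+k_{a+1})$. Summing over $a$
proves the third bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:combine}]
Put $i_a=i+au$. Let $D_m\equiv0$, and for $a=m-1,\dots,0$ define
\[
D_a(p)=V_a(p)+\min_{p'\in\Z}\bigl\{D_{a+1}(p')+2|p'-p-u|\bigr\}.
\]
We return $R(j)=\min\{D_0(j),w\}$. All these functions are $N$-periodic.

By downward induction, $D_a$ is a row for $(i_a,(m-a)u)$. Indeed, for
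every $p'$, item~\ref{it:concat} of Fact~\ref{fct:basic} and
\eqref{eq:shift} give
\begin{align*}
\ed_{(m-a)u}(i_a,p)
&\le\ed_u(i_a,p)+\ed_{(m-a-1)u}(i_{a+1},p+u)\\
&\le V_a(p)+D_{a+1}(p')+2|p'-p-u|.
\end{align*}
Since $\ed_w\le w$, it follows that $R$ is a row for $(i,w)$. For the
upper bound, start from $p_0=j$ and choose $p'=p_{a+1}$ in the
definition of each $D_a(p_a)$. Then apply the first bound of
Lemma~\ref{lem:blocks}.

It remains to compute $g(s)=\min_{p'}\{D_{a+1}(p')+2|p'-s|\}$ for
$0\le s<N$ in $O(N)$ time, since $D_a(p)=V_a(p)+g(p+u)$. By periodicity,
it suffices to consider $-N\le p'<2N$. Initialize $g=D_{a+1}$ on this
range. Sweep from left to right, setting
$g(s)\gets\min\{g(s),g(s-1)+2\}$, and then sweep symmetrically from
right to left.
\end{proof}

\end{document}
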